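\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\tO}{\widetilde{\mathrm{O}}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
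\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Cubic fourfolds of discriminants 24 and 32]{The rationality of the moduli spaces of cubic fourfolds of discriminants 24 and 32}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli spaces of complex special cubic fourfolds of discriminants 24 and 32 are rational varieties.
\end{abstract}
\maketitle

\section{Introduction}

In this note we show that the Hassett divisors $\calC_{24}$ and $\calC_{32}$ are rational varieties. A smooth complex cubic fourfold is special of discriminant $d$ if its lattice of integral Hodge classes of degree 4 has a primitive sublattice of rank 2 and discriminant $d$ containing the square of the hyperplane class. For $d>6$ and $d\equiv 0,2 \bmod 6$, such cubics form an irreducible divisor $\calC_d$ in the 20-dimensional moduli space of cubic fourfolds \cite{Ha1}. It is known that $\calC_d$ is unirational for $d\le 44$ (see \cite{Nu}, \cite{FV}) and of general type for large $d$ \cite{TV}. Another unirational parametrization of $\calC_{24}$ is given in \cite{Ha2}. To our knowledge, even the stable rationality of $\calC_{24}$ and $\calC_{32}$ has been open.

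The proof compares cubic fourfolds with trivectors in ten variables. A general trivector defines a hyperk\"ahler fourfold \cite{DV}, and the period map of this family is birational \cite{OG}. Its period space differs from that of cubic fourfolds, but some Heegner divisors in the two spaces are attached to the same lattice. We prove that $\calC_{32}$ is birational to the moduli space of trivectors whose fourfold contains a plane embedded by cubics. We write these trivectors down, and their classification reduces to that of pairs of $3\times 3$ matrices. For discriminant 24 the trivectors give only a double cover of $\calC_{24}$. We find a normal form in which the covering involution is linear. It follows that a general cubic of discriminant 24 is, in an essentially unique way, a difference of two symmetric $3\times 3$ determinants with a common diagonal entry. The invariants of such equations can be computed by hand.

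The transfer of rationality between two moduli problems with the same arithmetic quotient was used by Kond\=o \cite{Ko} for Enriques surfaces, and by Dolgachev and Kond\=o \cite{DK} for Coble and nodal Enriques surfaces. The trivectors of discriminant 24 were described by Benedetti and Song \cite{BS}, who deduced that their Heegner divisor is unirational. The cubic attached to such a trivector appears in the work of Benedetti and Faenzi \cite{BF}. Brooke, Flapan, Frei and Marquand \cite{BFFM} identified its variety of lines with the fourfold of the trivector, and gave numerical conditions for a trivector to have an associated cubic.

\section{Preliminaries}\label{sec2}

All lattices are even and non-degenerate. We write $U$ for the hyperbolic plane, $E_8$ for the negative definite unimodular lattice of rank 8, and $\langle m\rangle$ for the lattice generated by a vector of norm $m$. The discriminant group $A_L=L^*/L$ of a lattice $L$ carries a quadratic form $q_L$ with values in $\bbQ/2\bbZ$. The kernel of $\rO(L)\to \rO(q_L)$ is denoted by $\tO(L)$. The \emph{divisibility} $\dv(\kappa)$ of a nonzero vector $\kappa\in L$ is the positive generator of $\kappa\cdot L$. If $L$ has signature $(2,n)$, we put
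$$\calD(L)=\{[x]\in\bbP(L\otimes\bbC)\ :\ x^2=0,\ x\cdot\bar x>0\}.$$
We use two standard facts.
\begin{itemize}
\item[(L1)] If $\kappa\in L$ is primitive and $\kappa^2\neq0$, then $|A_{\kappa^\perp}|=|\kappa^2|\,|A_L|/\dv(\kappa)^2$. If $L$ contains $U^{\oplus2}$, the $\tO(L)$-orbit of $\kappa$ is determined by $\kappa^2$ and the class of $\kappa/\dv(\kappa)$ in $A_L$ (see \cite{GHS}, \S 7).
\item[(L2)] An indefinite lattice of rank at least 3 with cyclic discriminant group is determined by its signature and its discriminant form (\cite{Ni}, Corollary 1.13.3).
\end{itemize}

Let a linear algebraic group $G$ act on an irreducible complex variety $X$. We write $X/G$ for any model of the field $\bbC(X)^G$, and $\sim$ for birational equivalence. The action is \emph{generically free} if a general point has trivial stabilizer. For the first two statements below, see \cite{Do}.
\begin{itemize}
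\item[(I1)] Let $S\subset X$ be an irreducible subvariety, stable under a closed subgroup $H$, with $GS$ dense in $X$. Suppose that, for very general $s\in S$, the condition $gs\in S$ implies $g\in H$. Then $X/G\sim S/H$.
\item[(I2)] If the action is generically free and $\calF$ is a $G$-linearized vector bundle of rank $r$ on $X$, then $\calF/G\sim X/G\times\bbA^r$.
\item[(I3)] The action of $\PGL_3$ on $\mathfrak{gl}_3\oplus\mathfrak{gl}_3$ by conjugation is generically free, and the quotient is rational \cite{Fo}.
\end{itemize}

\section{The moduli spaces of special cubic fourfolds and of trivectors}\label{sec3}

For $p=3$ and $p=11$, set
$$K_p=\begin{pmatrix}-2&1\\1&-\frac{p+1}{2}\end{pmatrix},\qquad L_p=U^{\oplus2}\oplus E_8^{\oplus2}\oplus K_p,\qquad \calP_p=\calD(L_p)/\rO(L_p).$$
The group $A_{L_p}$ has order $p$, so $\rO(L_p)=\pm\tO(L_p)$. The \emph{Heegner divisor} $\calH_{p,d}\subset\calP_p$ is the union of the images of $\calD(\kappa^\perp)$, where $\kappa\in L_p$ runs over the primitive vectors of negative norm with $|A_{\kappa^\perp}|=d$. The following lemma is standard (cf.\ \cite{Ha1}). We include the proof because we need the precise groups.

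\begin{lemma}\label{heegner}
{\rm (1)} Suppose that $p\nmid d$ and $\calH_{p,d}\neq\emptyset$. Then
$$\calH_{p,d}\sim\calD(N_{p,d})/\tO(N_{p,d}),$$
where $N_{p,d}=\kappa^\perp$ has signature $(2,19)$, and its discriminant group is cyclic of order $d$ with a generator of norm $p/d$.

{\rm (2)} Let $N_{3,24}=U\oplus E_8^{\oplus2}\oplus K_3\oplus\langle8\rangle$. Then
$$\calH_{3,24}\sim\calD(N_{3,24})/\rO(N_{3,24}),$$
and $\pm\tO(N_{3,24})$ has index $2$ in $\rO(N_{3,24})$.
\end{lemma}

\begin{proof}
Write $L=L_p$ and $N=\kappa^\perp$. A very general point of $\calD(N)$ determines $\pm\kappa$. So the image of $\calD(N)$ in $\calP_p$ is birational to the quotient of $\calD(N)$ by the stabilizer of $\{\pm\kappa\}$. The image of this stabilizer in $\rO(N)$ contains $\pm\tO(N)$.

(1) By (L1) we have $\dv(\kappa)=p$ and $\kappa^2=-pd$. The class of $\kappa/p$ in $A_L$ is determined up to sign by its norm, so $\kappa$ is unique up to $\rO(L)$. Since $L^*=L+\bbZ\kappa/p$, the orthogonal projection $L\to N^*$ is onto. Hence $A_N\cong L/(N\oplus\bbZ\kappa)$. This group is cyclic of order $d$, generated by any $x\in L$ with $x\cdot\kappa=p$. The projection of $x$ to $N^*$ has norm $x^2+p/d$. An isometry fixing $\kappa$ fixes the class of $x$, so it restricts to an element of $\tO(N)$.

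(2) If $\dv(\kappa)=3$, then $\kappa/3$ has norm $-8$, whereas the nonzero elements of $A_L$ have non-integral norm. So $\dv(\kappa)=1$ and $\kappa^2=-8$. By (L1) we may take $\kappa$ in a summand $U$, and then $N=N_{3,24}$. The group $\rO(q_N)$ has order 4; it acts by independent signs on $\bbZ/3\oplus\bbZ/8$. It is generated by $-1$ and by the isometry which is $-1$ on $K_3$ and $1$ on the other summands. Both extend to $L$.
\end{proof}

The primitive cohomology of a smooth cubic fourfold, with the sign of its form reversed, is isometric to $L_3$. By Voisin's Torelli theorem \cite{Vo}, the moduli space of smooth cubic fourfolds is an open subset of $\calP_3$, and $\calC_d$ is its intersection with $\calH_{3,d}$ \cite{Ha1}. We obtain the following.

\begin{proposition}\label{cubics}
We have $\calC_{32}\sim\calD(N_{3,32})/\tO(N_{3,32})$ and $\calC_{24}\sim\calD(N_{3,24})/\rO(N_{3,24})$.
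\end{proposition}

Next let $V$ be a vector space of dimension 10. For a \emph{trivector} $\sigma\in\bw3V^*$, put
$$X_\sigma=\{V'\in\Gr(6,V)\ :\ \sigma|_{V'}=0\}.$$
We call $\sigma$ \emph{nonsingular} if there is no 3-dimensional subspace $V_3$ with $\sigma(V_3,V_3,V)=0$. Equivalently, $\sigma$ defines a smooth hyperplane section of $\Gr(3,V)$. The nonsingular trivectors form the complement $\calT^\circ$ of an invariant hypersurface in $\bbP(\bw3V^*)$. Thus $\calT^\circ$ is affine, and $\calM^\circ=\calT^\circ/\!/\SL(V)$ is open in the GIT quotient of $\bbP(\bw3V^*)$. A general trivector is stable, so $\dim\calM^\circ=20$. We need the following results.

\begin{itemize}
\item[(T1)] If $\sigma$ is nonsingular, $X_\sigma$ is a smooth hyperk\"ahler fourfold of $K3^{[2]}$-type. The Pl\"ucker class $h$ has norm 22 and divisibility 2 for the Beauville--Bogomolov form, and $h^\perp\cong L_{11}$ (\cite{DV}, \cite{BS}).
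\item[(T2)] For nonsingular $\sigma$, every small deformation of $(X_\sigma,h)$ comes from a deformation of $\sigma$: the Kodaira--Spencer map sends $\bw3V^*$ onto the space of first order deformations of $(X_\sigma,h)$ (\cite{DV}, \S4).
\item[(T3)] The period map $\calM^\circ\to\calP_{11}$ is birational \cite{OG}.
\item[(T4)] The inverse rational map, from $\calP_{11}$ to the GIT quotient of $\bbP(\bw3V^*)$, contracts $\calH_{11,2}$ \cite{DHOV} and $\calH_{11,8}$ \cite{Ob}.
\end{itemize}

\begin{proposition}\label{open}
Nonsingular trivectors have finite stabilizers, and $\calM^\circ$ is the orbit space of $\calT^\circ$. The period map identifies $\calM^\circ$ with an open subset of $\calP_{11}$ disjoint from $\calH_{11,2}$ and $\calH_{11,8}$.
\end{proposition}

\begin{proof}
Suppose that some stabilizer is infinite. Then some closed orbit in $\calT^\circ$ has an infinite reductive stabilizer, so a nonsingular $\sigma$ is fixed by a one-dimensional torus $T\subset\SL(V)$. As $X_\sigma$ has no vector fields, $T$ acts trivially on $X_\sigma$ and on its first order deformations. By (T2), the Kodaira--Spencer map is already surjective on the $T$-fixed trivectors. These therefore dominate $\calP_{11}$, and hence $\calM^\circ$. This is impossible, since a general trivector is stable.

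So all orbits in $\calT^\circ$ have dimension 99 and are closed. By (T2) and the local Torelli theorem, the fibres of $\calT^\circ\to\calP_{11}$ also have dimension 99. Thus $\calM^\circ\to\calP_{11}$ is quasi-finite. It is an open embedding by (T3) and Zariski's main theorem. The last assertion follows from (T4).
\end{proof}

\section{Two rational quotients}\label{sec4}

We introduce one group action for each discriminant.

\smallskip
\noindent\textbf{Case 1} ($d=32$). Let $A$ and $B$ be vector spaces of dimension 3, and fix a volume form $\det$ on $A$. Write $V=V_9\oplus\bbC e$ with $V_9=A\otimes B$, and let $z$ be the linear form with kernel $V_9$ and $z(e)=1$. A symmetric trilinear form $c\in S^3B^*$ defines $\sigma_c\in\bw3V_9^*$ by
$$\sigma_c(a_1\otimes b_1,a_2\otimes b_2,a_3\otimes b_3)=\det(a_1,a_2,a_3)\,c(b_1,b_2,b_3).$$
Put
$$\calT_{32}=\{\sigma_c+z\wedge\omega\ :\ c\in S^3B^*,\ \omega\in\bw2V_9^*\}\subset\bw3V^*.$$
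This space has dimension 46. It is stable under the group $G_{32}\subset\GL(V)$ of transformations which preserve $V_9$ and act on it through $\GL(A)\times\GL(B)$. The group $G_{32}$ has dimension 27.

\smallskip
\noindent\textbf{Case 2} ($d=24$). Let $R$ be the 11-dimensional space of pairs of symmetric matrices
$$M_1=\begin{pmatrix}u&a^t\\a&P\end{pmatrix},\qquad M_2=\begin{pmatrix}u&b^t\\b&Q\end{pmatrix},$$
where $u\in\bbC$, $a,b\in\bbC^2$, and $P,Q$ are symmetric $2\times2$ matrices. Let $\Gamma\subset\GL(R)$ be generated by the exchange $\pi$ of $M_1$ and $M_2$ and by the transformations
$$M_k\mapsto g_kM_kg_k^t,\qquad g_k=\begin{pmatrix}1&0\\ \alpha_k&h_k\end{pmatrix}\qquad(k=1,2),$$
where $\alpha_k\in\bbC^2$, $h_k\in\GL_2$ and $\det h_1=\pm\det h_2$. The transformations with $\det h_1=\det h_2$, together with $\pi$, generate a subgroup $\Gamma^+$ of index 2. The group $\Gamma$ preserves the cubic form
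$$F=\det M_1-\det M_2$$
up to a scalar. It also preserves the subspace $R_0=\{u=a=b=0\}$ of pairs $(P,Q)$.

\begin{theorem}\label{rational}
The varieties $\calT_{32}/G_{32}$ and $\Gr(6,R)/\Gamma$ are rational of dimension $19$. The action of $\Gamma$ on $\Gr(6,R)$ is generically free.
\end{theorem}

\begin{proof}
Consider Case 1. Write $\omega=\omega_1+\omega_2$ according to the decomposition
$$\bw2V_9^*=(S^2A^*\otimes\bw2B^*)\oplus(\bw2A^*\otimes S^2B^*).$$
We may assume that the plane cubic $c$ is smooth. Its Jacobian ring $J(c)$ has graded pieces $J_0,\dots,J_3$ of dimensions $1,3,3,1$, and the multiplication $J_1\times J_2\to J_3$ is a perfect pairing.

The unipotent radical of $G_{32}$ consists of the maps $e\mapsto e+x$ with $x\in V_9$. Such a map adds $\sigma_c(x,\cdot,\cdot)$ to $\omega$. For $x=a\otimes b$ this form is $\det(a,\cdot,\cdot)\otimes c(b,\cdot,\cdot)$. So dividing by the radical amounts to replacing $\omega_2$ by its image
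$$\bar\omega_2\in\bw2A^*\otimes J_2=\Hom(\bw2A,J_2).$$
The centre of the quotient group rescales $c$ and $(\omega_1,\bar\omega_2)$ independently. The group which remains is $\PGL(A)\times\PGL(B)$.

In general $\bar\omega_2$ is an isomorphism, and $\PGL(A)$ acts simply transitively on such isomorphisms taken up to a scalar. Since $S^2A^*=S^2(\bw2A)\otimes\det(\bw2A)^{-1}$, the map $\bar\omega_2$ carries $\omega_1$ to a vector of
$$\calF_c=S^2J_2\otimes(\det J_2)^{-1}\otimes\bw2B^*.$$
This vector is unchanged when $(\omega_1,\bar\omega_2)$ is rescaled. The spaces $\calF_c$ form a $\PGL(B)$-linearized bundle $\calF$ of rank 18 on the open set of smooth cubics in $\bbP(S^3B^*)$, and
$$\calT_{32}/G_{32}\sim\calF/\PGL(B).$$

As $J_2\cong B\otimes J_3$, the bundle $\calF$ is the twist of $S^2B\otimes B$ by a line bundle. Hence $\calF=\calF'\oplus\calF''$, where $\calF'$ is a twist of $\mathfrak{sl}(B)$ and $\calF''$ is a twist of $S^3B$. Projecting to $\bbP(\calF')$, we see that $\calF$ is equivariantly birational to the linearized bundle $\calO_{\bbP(\calF')}(-1)\oplus\calF''$, of rank 11, over an open subset of
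$$Z=\bbP(S^3B^*)\times\bbP(\mathfrak{sl}(B)).$$
The action on $Z$ is generically free, because the stabilizer of a smooth cubic is finite and acts faithfully on $\bbP(\mathfrak{sl}(B))$. The representation
$$(S^3B^*\otimes\det B)\oplus\mathfrak{sl}(B)\oplus\mathfrak{gl}(B)$$
of $\PGL(B)$ is also birational to a linearized bundle of rank 11 over $Z$. By (I2) its quotient is birational to $\calF/\PGL(B)$. Applying (I2) again, we find
$$\calT_{32}/G_{32}\sim\mathfrak{sl}(B)^{\oplus2}/\PGL(B)\times\bbA^{11}\sim\mathfrak{gl}(B)^{\oplus2}/\PGL(B)\times\bbA^9.$$
This variety has dimension 19 and is rational by (I3).

Now consider Case 2. Put $I'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. A general $\Pi\in\Gr(6,R)$ meets $R_0$ in a line spanned by a pair of invertible matrices. Using $h_1,h_2\in\SL_2$, we may assume that this line is spanned by $(I',\lambda I')$ with $\lambda\neq0$. On $\Pi$, the five forms
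$$P_{11},\quad P_{22},\quad Q_{11},\quad Q_{22},\quad D=Q_{12}-\lambda P_{12}$$
are then linear combinations of $u,a_1,a_2,b_1,b_2$. The 25 coefficients are arbitrary, and together with $\lambda$ they determine $\Pi$. The transformation with $h_1=h_2=1$ adds $2(\alpha_1)_i$ to the coefficient of $a_i$ in $P_{ii}$, and $2(\alpha_2)_i$ to the coefficient of $b_i$ in $Q_{ii}$. So a unique such transformation makes these four coefficients zero.

Let $S\cong\bbC^*\times\bbA^{21}$ be the variety of subspaces normalized in this way. The elements of $\Gamma$ which take a point of $S$ into $S$ are those for which $\alpha_1=\alpha_2=0$ and $h_1,h_2$ are monomial, possibly composed with $\pi$. They form a group $\Gamma_1$ preserving $S$, and $\Gr(6,R)/\Gamma\sim S/\Gamma_1$ by (I1). The identity component of $\Gamma_1$ is the torus
$$T=\{h_1=\mathrm{diag}(x_1,x_2),\ h_2=\mathrm{diag}(y_1,y_2)\ :\ x_1x_2=y_1y_2\}.$$
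The group $\Gamma_1/T$ has order 16. It is generated by $\pi$ and by the pairs $(h_1,h_2)$ given by
$$\tau_1=(I',1),\qquad\tau_2=(1,I'),\qquad\eta=(1,\sqrt{-1}).$$

Let $d_i,e_i$ be the coefficients of $a_i,b_i$ in $D$, and let $p_i,q_i$ be the coefficients of $u$ in $P_{ii},Q_{ii}$. The element $\tau_1$ exchanges the indices of $d$ and $p$, and $\tau_2$ exchanges those of $e$ and $q$. The other generators send $(\lambda,d_i,e_i,p_i,q_i)$ to
\begin{align*}
T&:\ (\lambda,\ x_{3-i}d_i,\ y_{3-i}e_i,\ x_i^2p_i,\ y_i^2q_i),\\
\eta&:\ (-\lambda,\ -d_i,\ \sqrt{-1}\,e_i,\ p_i,\ -q_i),\\
\pi&:\ (1/\lambda,\ -e_i/\lambda,\ -d_i/\lambda,\ q_i,\ p_i).
\end{align*}
The other 13 coefficients are transformed linearly among themselves, with coefficients depending on $\lambda$. Thus $S$ is a linearized bundle of rank 13 over the variety $S_0$ with the nine coordinates $\lambda,d_i,e_i,p_i,q_i$. The torus $T$ acts generically freely on $S_0$, and $\bbC(S_0)^T$ is generated by the six functions
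$$\lambda,\qquad\nu=\frac{e_1e_2}{\lambda d_1d_2},\qquad\xi_i=\frac{\lambda^2p_i}{d_{3-i}^2},\qquad\zeta_i=\frac{q_i}{e_{3-i}^2}\qquad(i=1,2).$$
On these functions the action is as follows, the ones not listed being fixed:
$$\tau_1:\xi_1\leftrightarrow\xi_2,\qquad\tau_2:\zeta_1\leftrightarrow\zeta_2,\qquad\eta:\lambda\mapsto-\lambda,$$
$$\pi:\lambda\mapsto1/\lambda,\quad\nu\mapsto1/\nu,\quad\xi_i\leftrightarrow\zeta_i.$$
This action of $\Gamma_1/T$ is faithful. So $\Gamma_1$ acts generically freely on $S_0$, and $\Gamma$ acts generically freely on $\Gr(6,R)$. The fixed field of $\tau_1,\tau_2,\eta$ is generated by
$$\frac{\lambda^2-1}{\lambda^2+1},\quad\frac{\nu-1}{\nu+1},\quad\xi_1+\xi_2,\quad\xi_1\xi_2,\quad\zeta_1+\zeta_2,\quad\zeta_1\zeta_2.$$
The involution $\pi$ acts linearly on these six generators, so $S_0/\Gamma_1$ is rational of dimension 6. By (I2), $S/\Gamma_1\sim S_0/\Gamma_1\times\bbA^{13}$.
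\end{proof}

\section{Hyperk\"ahler fourfolds associated with the two quotients}\label{sec5}

In this section we relate the quotients of \S\ref{sec4} to $\calH_{11,32}$ and $\calH_{11,24}$.

We begin with Case 1. For every 2-dimensional subspace $A_2\subset A$, the trivectors of $\calT_{32}$ vanish on $A_2\otimes B$. So $X_\sigma$ contains the plane
$$\Sigma=\{A_2\otimes B\}\cong\bbP(A^*),$$
on which $h$ restricts to $\calO(3)$. The stabilizer of $\Sigma$ in $\GL(V)$ is $G_{32}$. Indeed, an element of the stabilizer preserves $V_9$. After composing it with an element of $\GL(A)$, we may assume that it preserves every $A_2\otimes B$. It then preserves every $a\otimes B$, so it acts on $V_9$ through $\GL(B)$.

\begin{lemma}\label{nonsing}
A general trivector in $\calT_{32}$ is nonsingular.
\end{lemma}

\begin{proof}
The linear system $\bbP(\calT_{32})$ on $\Gr(3,V)$ has no base points outside $\Gr(3,V_9)$. By Bertini's theorem we only have to consider subspaces $V_3\subset V_9$. For these, $\sigma(V_3,V_3,V)=0$ means that $\omega|_{V_3}=0$ and that $V_3$ belongs to
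$$\Delta_c=\{V_3\subset V_9\ :\ \sigma_c(V_3,V_3,V_9)=0\}.$$
The equation $\omega|_{V_3}=0$ imposes three independent conditions on $\omega$. So it suffices to show that $\dim\Delta_c\le2$ for general $c$.

Let $a_1,a_2,a_3$ be a basis of $A$. Each component of $\Delta_c$ is projective and $\GL(A)$-stable, so it contains a fixed point of the upper triangular group. Such a point has the form $\bigoplus a_i\otimes B_i$ with $B_1\supset B_2\supset B_3$. For $b\in B_2$ we get $c(b,b,\cdot)=0$, hence $b=0$ because $c$ is smooth. So the fixed point is $a_1\otimes B$.

A tangent vector to $\Delta_c$ at this point is a map $a_1\otimes b\mapsto a_2\otimes\psi_2b+a_3\otimes\psi_3b$, where each $\psi=\psi_i\in\mathrm{End}(B)$ satisfies
$$c(\psi b,b',b'')=c(b,\psi b',b'')\qquad\text{for all }b,b',b''\in B.$$
For $c=x_1x_2x_3$ this says that $\psi$ is self-adjoint for each of the forms $x_ix_j$ with $i\ne j$, which forces $\psi$ to be a scalar. By semicontinuity the same holds for general $c$. So the tangent space has dimension 2.
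\end{proof}

We need some facts on a projective fourfold $X$ of $K3^{[2]}$-type with an ample class $h$. The lattice $\Lambda=H^2(X,\bbZ)$ has discriminant group $\bbZ/2$. In particular, any two primitive vectors of divisibility 2 are congruent modulo $2\Lambda$.
\begin{itemize}
\item[(P1)] If $\Sigma\subset X$ is a plane, there is a class $\rho\in\Pic X$ of norm $-10$ and divisibility 2 in $\Lambda$ such that each $x\in\Lambda$ has degree $x\cdot\rho/2$ on the lines of $\Sigma$. The class $[\Sigma]\in H^4(X,\bbQ)$ depends only on $\rho$, and $[\Sigma]^2=3$ \cite{HT}.
\item[(P2)] A divisor class in the positive cone is ample if it is positive on every $\rho\in\Pic X$ with $\rho\cdot h>0$ which has norm $-2$, or has norm $-10$ and divisibility 2. If $X$ has a divisorial extremal contraction, then $\Pic X$ contains a class of norm $-2$ \cite{HT}.
\item[(P3)] The exceptional locus of a small contraction of $X$ is a disjoint union of planes \cite{WW}.
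\end{itemize}

\begin{theorem}\label{period32}
The period map induces a birational equivalence $\calT_{32}/G_{32}\sim\calH_{11,32}$.
\end{theorem}

\begin{proof}
Let $\sigma\in\calT_{32}$ be nonsingular, and let $\rho$ be the class attached to $\Sigma$. We have $h^2=22$, $h\cdot\rho=6$ and $\rho^2=-10$. The class $g=(h+\rho)/2$ is integral, with $g^2=6$ and $g\cdot h=14$. The vector
$$\kappa=7h-11g$$
lies in $h^\perp$, has norm $-352$, and satisfies $\kappa\cdot h^\perp\subset11\bbZ$. It is $m$ times a primitive vector, with $m\in\{1,2,4\}$. By (L1) the period of $\sigma$ lies on $\calH_{11,32/m^2}$. Proposition \ref{open} gives $m=1$.

The normal bundle of a plane in $X_\sigma$ is its cotangent bundle, so planes in $X_\sigma$ are rigid. Since $G_{32}$ is the stabilizer of $\Sigma$, the map
$$\GL(V)\times^{G_{32}}\calT_{32}\to\bw3V^*$$
is generically finite onto its image. The image has dimension $100-27+46=119$, so its closure $Z_{32}$ is a hypersurface. Proposition \ref{open} now shows that $Z_{32}/\GL(V)\sim\calH_{11,32}$. By (I1), it remains to prove that $\Sigma$ is the only plane in $X_\sigma$ for very general $\sigma\in\calT_{32}$.

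For such $\sigma$ the group $\Pic X_\sigma$ has rank 2. The sublattice $\bbZ h\oplus h^\perp$ has index 11 in $\Lambda$, and $\kappa$ is primitive. So $\bbZ h\oplus\bbZ\kappa$ has index at most 11 in $\Pic X_\sigma$, and therefore $\Pic X_\sigma=\bbZ h+\bbZ g$. We have
$$(xh+yg)^2=2(11x+3y)(x+y).$$
This form does not represent $-2$. It represents $-10$ only at $\pm\rho=\pm(2g-h)$ and at $\pm(2h-7g)$. The latter classes are not congruent to $h$ modulo $2\Lambda$, so they do not have divisibility 2. By (P1), every plane in $X_\sigma$ has the same class $\rho$ as $\Sigma$, and meets $\Sigma$.

By (P2), the class $5h+3\rho$, which is orthogonal to $\rho$, is nef and big. By the base point free theorem it defines a birational extremal contraction, and this contracts every plane. The contraction is small by (P2). By (P3), distinct planes are disjoint. Hence $\Sigma$ is the only one.
\end{proof}

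We turn to Case 2. Fix subspaces $V_1\subset V_6\subset V$ of dimensions 1 and 6, and put $W=V/V_6$. Let $G_{24}\subset\GL(V)$ be the stabilizer of this flag, and let
$$\calT_{24}=\{\sigma\in\bw3V^*\ :\ \sigma(V_1,V_6,V)=0\}.$$
Benedetti and Song \cite{BS} proved that $\GL(V)\calT_{24}$ is a hypersurface, and that its general member is nonsingular, has a unique such flag, and has its period on $\calH_{11,24}$. By Proposition \ref{open} and (I1),
\begin{equation}\label{BS}
\calT_{24}/G_{24}\sim\calH_{11,24}.
\end{equation}

Choose a splitting $V=V_6\oplus W$. Let $t,u,a_1,a_2,b_1,b_2$ be coordinates on $V_6$ such that $V_1$ is the $t$-axis, and let $w_{11},w_{12},w_{21},w_{22}$ be coordinates on $W$. We write alternating forms as constant differential forms. Then
$$\calT_{24}=\bw3(V/V_1)^*\oplus\bigl(dt\wedge\bw2W^*\bigr).$$

\begin{lemma}\label{normal}
A general element of $\calT_{24}$ is $G_{24}$-equivalent to one of the form
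\begin{equation}\label{nf}
\sigma=du\wedge(da_1\wedge da_2+db_1\wedge db_2)+\sum_{i,j}da_i\wedge db_j\wedge dw_{ij}+\Omega+\theta,
\end{equation}
where $\Omega\in V_6^*\otimes\bw2W^*$ and $\theta\in\bw3W^*$.
\end{lemma}

\begin{proof}
A general 3-form on $V_6/V_1$ can be written as $du\wedge\omega$, with $\omega$ non-degenerate on $V_4=\{t=u=0\}\subset V_6$. Modulo $V^*\wedge\bw2W^*$ we have
$$\sigma\equiv du\wedge\omega+du\wedge\mu+\gamma,\qquad\mu\in V_4^*\otimes W^*,\quad\gamma\in\bw2V_4^*\otimes W^*.$$
Adding elements of $W^*$ to the coordinates of $V_4$, we make $\mu=0$. Adding an element of $W^*$ to $u$, we make the image of $\gamma:W\to\bw2V_4^*$ orthogonal to $\omega$ for the wedge pairing. In general this image is a non-degenerate subspace of dimension 4. Its orthogonal complement contains $\omega$ and is spanned by two decomposable forms. So in suitable coordinates $\omega=da_1\wedge da_2+db_1\wedge db_2$, and $\gamma(W)$ is spanned by the forms $da_i\wedge db_j$. It remains to choose the coordinates on $W$.
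\end{proof}

We identify $R_0$ with $\bw2W^*$ by sending $(P,Q)$ to the form whose matrix, in the coordinates $w_{11},w_{12},w_{21},w_{22}$, is
$$\begin{pmatrix}
0&P_{11}&Q_{11}&P_{12}+Q_{12}\\
&0&Q_{12}-P_{12}&Q_{22}\\
&&0&P_{22}\\
&&&0
\end{pmatrix}$$
(completed by skew-symmetry). Then $\Pf(P,Q)=\det P-\det Q$. For $\sigma$ as in \eqref{nf}, consider the linear map
$$V_6\to R,\qquad v\mapsto(u,a,b,\Omega(v)).$$
For general $\Omega$ it identifies $V_6$ with a subspace $\Pi_\sigma\in\Gr(6,R)$, and a general point of $\Gr(6,R)$ arises in this way.

For $v\in V_6$ put $\sigma_v=\sigma(v,\cdot,\cdot)$. The kernel of this form contains $V_1+\bbC v$. Suppose that $u\neq0$ at $v$. Then $\sigma_v$ is non-degenerate on $V_6/(V_1+\bbC v)$. The orthogonal complement of this space in $V/(V_1+\bbC v)$ projects isomorphically to $W$. Restricting $\sigma_v$ to it, we get a form $s_\sigma(v)\in\bw2W^*$, whose definition involves no choice of coordinates.

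To compute it, put $r_j=\sum_ia_i\,dw_{ij}$ and $r_i'=\sum_jb_j\,dw_{ij}$. On the complement $V_4\oplus W$ of $V_1+\bbC v$ we have
\begin{align*}
\sigma_v&=u(da_1\wedge da_2+db_1\wedge db_2)-\sum_ida_i\wedge r_i'+\sum_jdb_j\wedge r_j+\Omega(v)\\
&=u\Bigl(da_1+\frac{r_2'}{u}\Bigr)\wedge\Bigl(da_2-\frac{r_1'}{u}\Bigr)+u\Bigl(db_1-\frac{r_2}{u}\Bigr)\wedge\Bigl(db_2+\frac{r_1}{u}\Bigr)\\
&\qquad+\Omega(v)-\frac{r_1\wedge r_2+r_1'\wedge r_2'}{u}.
\end{align*}
The last line is $s_\sigma(v)$. The forms $r_1\wedge r_2$ and $r_1'\wedge r_2'$ correspond to $(aa^t,0)$ and $(0,bb^t)$. Hence $s_\sigma$ is the restriction to $\Pi_\sigma$ of the $\Gamma$-equivariant rational map
\begin{equation}\label{schur}
s:R\dashrightarrow R_0,\qquad s(u,a,b,P,Q)=\Bigl(P-\frac{aa^t}{u},\ Q-\frac{bb^t}{u}\Bigr).
\end{equation}
Note that $u\cdot\Pf(s)=F$. It follows that $\sigma_v^{\wedge4}$ is a nonzero constant times $F(v)$ times the contraction of a volume form of $V$ with $V_1$ and $v$. By continuity this holds for all $v\in V_6$. So, for $v\in V_6\setminus V_1$,
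\begin{equation}\label{rank}
\operatorname{rank}\sigma_v\le6\iff F(v)=0.
\end{equation}

\begin{lemma}\label{descent}
The assignment $\sigma\mapsto\Pi_\sigma$ induces a dominant rational map
$$\calT_{24}/G_{24}\dashrightarrow\Gr(6,R)/\Gamma^+.$$
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be general trivectors of the form \eqref{nf} which are $G_{24}$-equivalent. We must show that $\Pi_{\sigma'}\in\Gamma^+\Pi_\sigma$.

Call $\psi\in\GL(R_0)$ \emph{proper} if $\Pf\circ\psi=m\Pf$ and $\det\psi=m^3$ for some scalar $m$. Scalars, the elements of $\GL(W)$ and the exchange $\pi$ are proper. The map $(P,Q)\mapsto(h_1Ph_1^t,h_2Qh_2^t)$ is proper exactly when $\det h_1=\det h_2$.

Since $s_\sigma$ is intrinsic, the equivalence gives a linear isomorphism $\varphi:\Pi_\sigma\to\Pi_{\sigma'}$ and a proper $\psi$ with
$$s\circ\varphi=\psi\circ s\quad\text{on }\Pi_\sigma.$$
Comparing poles in \eqref{schur}, we see that $u\circ\varphi$ is proportional to $u$. Rescaling $\varphi$ and $\psi$ together, we may assume that $u\circ\varphi=u$. Put $a'=a\circ\varphi$ and $b'=b\circ\varphi$. Then
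\begin{equation}\label{residue}
(a'a'^t,b'b'^t)=\psi(aa^t,bb^t)\qquad\text{on }\Pi_\sigma\cap\{u=0\}.
\end{equation}
So $\psi$ preserves the cone $\det P=\det Q=0$. The singular quadrics containing this cone are $\det P$ and $\det Q$. Hence $\psi$ preserves or exchanges the two summands of $R_0$, and it respects the conics $\det=0$ in them. Up to $\pi$, it therefore has the form $(P,Q)\mapsto(h_1Ph_1^t,h_2Qh_2^t)$. Being proper, $\psi$ is induced by an element of $\Gamma^+$.

Moving $\Pi_{\sigma'}$ by $\Gamma^+$, we may assume that $\psi=1$. By \eqref{residue}, $a'=\pm a+u\alpha_1$ and $b'=\pm b+u\alpha_2$ for some $\alpha_1,\alpha_2\in\bbC^2$. Applying a further element of $\Gamma^+$ with $h_1,h_2\in\{\pm1\}$, we get $a'=a$ and $b'=b$, still with $\psi=1$. Now \eqref{schur} shows that $\varphi$ preserves $P$ and $Q$ too. So $\varphi$ is the identity.
\end{proof}

For $\Pi\in\Gr(6,R)$, let $Y_\Pi\subset\bbP(\Pi)$ be the cubic $F=0$. For general $\sigma$, the variety of lines on $Y_{\Pi_\sigma}$ is isomorphic to $X_\sigma$ by \cite{BFFM}. We only need a birational map, for which we give a short proof.

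\begin{lemma}\label{lines}
For general $\sigma$ of the form \eqref{nf}, the cubic fourfold $Y=Y_{\Pi_\sigma}$ is smooth, and its variety of lines is birational to $X_\sigma$.
\end{lemma}

\begin{proof}
At a singular point of $\{F=0\}\subset\bbP(R)$ we have $\det P=\det Q$, and all the other cofactors of $M_1$ and $M_2$ vanish. So either $u=a=b=0$ and $\det P=\det Q$, or both matrices have rank at most 1. These loci have dimension 4 in $\bbP^{10}$. A general $\bbP^5$ misses them, and $Y$ is smooth by Bertini's theorem.

Let $O\subset\Gr(6,V)$ be the open set of subspaces $V'$ with $V_1\not\subset V'$ and $\dim V'\cap V_6=2$. We claim that $X_\sigma$ meets $O$ for general $\sigma\in\calT_{24}$. If $V_1\not\subset V'$, the restriction $\calT_{24}\to\bw3V'^*$ is onto. So the points of $X_\sigma\setminus O$ which do not contain $V_1$ form a set of dimension at most 3. For the others, write $\sigma=dt\wedge\omega_0+\sigma_0$, with $\omega_0\in\bw2W^*$ non-degenerate and $\sigma_0\in\bw3(V/V_1)^*$. If $V_1\subset V'$ and $\sigma|_{V'}=0$, the image of $V'$ in $W$ is isotropic for $\omega_0$. The subspaces $V'\supset V_1$ with isotropic image of dimension $2$, $1$ or $0$ form families of dimension $13$, $8$ or $0$. The equation $\sigma_0|_{V'/V_1}=0$ imposes 10 independent conditions on $\sigma_0$, so again we get dimension at most 3. Since $\dim X_\sigma=4$, the claim follows.

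The pairs $(\sigma,V')\in\calT_{24}\times O$ with $\sigma|_{V'}=0$ form a vector bundle over $O$, which dominates $\calT_{24}$. For such a pair put $\ell=V'\cap V_6$ and $V''=V'\oplus V_1$. For $v\in\ell$, the 7-dimensional space $V''$ is isotropic for $\sigma_v$, so $\sigma_v$ has rank at most 6. By \eqref{rank}, $\bbP(\ell)$ is a line on $Y$. We have obtained a rational map from $X_\sigma$ to the variety of lines on $Y$. Both are irreducible fourfolds, so it is enough to recover $V'$ from $\sigma$ and $\ell$ for a general pair.

Write $V'=\ell\oplus W'$ and $V_6=\ell\oplus V_1\oplus C$, so that $V=V''\oplus C$ and $\dim C=3$. Let $v_1,v_2$ be a basis of $\ell$. The form $f=\sigma(v_1,v_2,\cdot)\in C^*$ and the maps $\phi_k:W'\to C^*$ induced by $\sigma_{v_k}$ are subject to no conditions, so they are general. As $\phi_k$ is onto, $\ker\sigma_{v_k}$ lies in $V''$. It contains $V_1$ and $v_k$, and projects onto the 2-dimensional subspace $\phi_k^{-1}(\bbC f)$ of $W'$. These two subspaces are complementary. Hence
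$$V''=\ker\sigma_{v_1}+\ker\sigma_{v_2}$$
for a general basis of $\ell$, and $\ell$ determines $V''$. Finally, $\sigma|_{V''}$ is the product of an equation of $V'$ and the form $\omega_0$, which has rank 4 on $V'$. Such a 3-form has only one linear factor, so it determines $V'$.
\end{proof}

\section{Proof of the rationality}\label{sec6}

We now compare the Heegner divisors of $\calP_3$ and $\calP_{11}$.

\begin{lemma}\label{lattices}
We have $N_{3,32}\cong N_{11,32}$ and $N_{3,24}\cong N_{11,24}$.
\end{lemma}

\begin{proof}
All four lattices have signature $(2,19)$ and cyclic discriminant group. By (L2) and Lemma \ref{heegner}, it suffices to find a generator of norm $11/d$ in $A_{N_{3,d}}$. For $d=32$, take five times the generator of norm $3/32$. Its norm is $75/32\equiv11/32\bmod2$. For $d=24$, the summands $\bbZ/3$ and $\bbZ/8$ have generators $x$ and $y$ of norms $-2/3$ and $1/8$. The generator $x+3y$ has norm $-2/3+9/8=11/24$.
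\end{proof}

\begin{theorem}\label{birational}
There are birational equivalences
$$\calC_{32}\sim\calT_{32}/G_{32},\qquad\calC_{24}\sim\Gr(6,R)/\Gamma.$$
The second is induced by $\Pi\mapsto Y_\Pi$.
\end{theorem}

\begin{proof}
Proposition \ref{cubics} and Lemmas \ref{heegner} and \ref{lattices} give $\calC_{32}\sim\calH_{11,32}$. The first equivalence then follows from Theorem \ref{period32}.

Put $N=N_{3,24}\cong N_{11,24}$. By \eqref{BS}, Lemma \ref{heegner} and Proposition \ref{cubics}, there is a rational map
$$\Phi:\ \calT_{24}/G_{24}\sim\calD(N)/\tO(N)\longrightarrow\calD(N)/\rO(N)\sim\calC_{24}.$$
It has degree 2, because $\pm\tO(N)$ has index 2 in $\rO(N)$ and a very general point of $\calD(N)$ has stabilizer $\pm1$. For very general $\sigma$, the point $\Phi(\sigma)$ is the unique cubic whose transcendental lattice, with the sign reversed, is Hodge isometric to that of $X_\sigma$.

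Birational hyperk\"ahler manifolds have Hodge isometric second cohomology (\cite{Hu}, Lemma 2.6). The primitive cohomology of a smooth cubic fourfold and that of its variety of lines are Hodge isometric up to sign \cite{BD}. So Lemma \ref{lines} shows that $Y_{\Pi_\sigma}$ belongs to $\calC_{24}$ and equals $\Phi(\sigma)$. The isomorphism class of $Y_\Pi$ depends only on the $\Gamma$-orbit of $\Pi$. By Lemma \ref{descent}, $\Phi$ is therefore the composition of dominant maps
$$\calT_{24}/G_{24}\dashrightarrow\Gr(6,R)/\Gamma^+\dashrightarrow\Gr(6,R)/\Gamma\dashrightarrow\calC_{24}.$$
The middle map has degree 2, since $\Gamma$ acts generically freely by Theorem \ref{rational}. Hence the other two have degree 1.
\end{proof}

Theorems \ref{rational} and \ref{birational} give our main result.

\begin{theorem}\label{main}
The moduli spaces $\calC_{24}$ and $\calC_{32}$ are rational.
\end{theorem}

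\begin{remark}
In terms of equations, the second part of Theorem \ref{birational} says that a general cubic fourfold of discriminant 24 can be written as
$$\det\begin{pmatrix}u&a_1&a_2\\a_1&P_{11}&P_{12}\\a_2&P_{12}&P_{22}\end{pmatrix}=\det\begin{pmatrix}u&b_1&b_2\\b_1&Q_{11}&Q_{12}\\b_2&Q_{12}&Q_{22}\end{pmatrix},$$
where the entries are linear forms in six variables. Among general equations of this shape, it is unique up to $\Gamma$ and a change of variables.
\end{remark}

\begin{thebibliography}{DHOV}

\bibitem[BD]{BD} A. Beauville, R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris \textbf{301} (1985), 703--706.

\bibitem[BF]{BF} V. Benedetti, D. Faenzi, \emph{Rationality of Peskine varieties}, arXiv:2211.16129.

\bibitem[BS]{BS} V. Benedetti, J. Song, \emph{Some divisors in the moduli space of Debarre--Voisin varieties}, arXiv:2106.06859.

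\bibitem[BFFM]{BFFM} C. Brooke, L. Flapan, S. Frei, L. Marquand, \emph{Peskine sixfolds and Debarre--Voisin fourfolds with associated cubic fourfolds}, arXiv:2509.18339.

\bibitem[DHOV]{DHOV} O. Debarre, F. Han, K. O'Grady, C. Voisin, \emph{Hilbert squares of K3 surfaces and Debarre--Voisin varieties}, J. \'Ec. polytech. Math. \textbf{7} (2020), 653--710.

\bibitem[DV]{DV} O. Debarre, C. Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. \textbf{649} (2010), 63--87.

\bibitem[Do]{Do} I. Dolgachev, \emph{Rationality of fields of invariants}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987), 3--16.

\bibitem[DK]{DK} I. Dolgachev, S. Kond\=o, \emph{The rationality of the moduli spaces of Coble surfaces and of nodal Enriques surfaces}, Izv. Math. \textbf{77} (2013), 509--524.

\bibitem[FV]{FV} G. Farkas, A. Verra, \emph{The unirationality of the moduli space of K3 surfaces of genus 22}, Math. Ann. \textbf{380} (2021), 953--973.

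\bibitem[Fo]{Fo} E. Formanek, \emph{The center of the ring of $3\times3$ generic matrices}, Linear and Multilinear Algebra \textbf{7} (1979), 203--212.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Moduli of K3 surfaces and irreducible symplectic manifolds}, Handbook of moduli, Vol. I, International Press, 2013, 459--526.

\bibitem[Ha1]{Ha1} B. Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[Ha2]{Ha2} B. Hassett, \emph{Cubic fourfolds of discriminant 24 and rationality}, arXiv:2411.04222.

\bibitem[HT]{HT} B. Hassett, Y. Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. \textbf{19} (2009), 1065--1080.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113.

\bibitem[Ko]{Ko} S. Kond\=o, \emph{The rationality of the moduli space of Enriques surfaces}, Compositio Math. \textbf{91} (1994), 159--173.

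\bibitem[Ni]{Ni} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Nu]{Nu} H. Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and K3 surfaces}, Algebr. Geom. \textbf{4} (2017), 281--289.

\bibitem[Ob]{Ob} G. Oberdieck, \emph{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma \textbf{10} (2022), e21.

\bibitem[OG]{OG} K. O'Grady, \emph{Modular sheaves on hyperk\"ahler varieties}, Algebr. Geom. \textbf{9} (2022), 1--38.

\bibitem[TV]{TV} S. Tanimoto, A. V\'arilly-Alvarado, \emph{Kodaira dimension of moduli of special cubic fourfolds}, J. Reine Angew. Math. \textbf{752} (2019), 265--300.

\bibitem[Vo]{Vo} C. Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\bbP^5$}, Invent. Math. \textbf{86} (1986), 577--601; erratum, \textbf{172} (2008), 455--458.

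\bibitem[WW]{WW} J. Wierzba, J. A. Wi\'sniewski, \emph{Small contractions of symplectic 4-folds}, Duke Math. J. \textbf{120} (2003), 65--95.

\end{thebibliography}

\end{document}
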